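\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{IntroThm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\A}{{\mathbb A}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\Sm}{{\mathbf{Sm}}}
\newcommand{\DM}{{\operatorname{DM}}}
\newcommand{\DMT}{{\operatorname{DMT}}}
\newcommand{\MT}{{\operatorname{MT}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\gr}{{\operatorname{gr}}}
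\newcommand{\id}{{\operatorname{id}}}
\newcommand{\mot}{{\operatorname{mot}}}

\begin{document}

\title{Tate motives and the path space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Motivic fundamental group, mixed Tate motive, cosimplicial path space}

\begin{abstract}
Let $X$ be a pointed smooth variety over $k$ whose motive is mixed Tate and for which Beilinson-Soul\'e vanishing holds. Esnault and Levine identified the Deligne-Goncharov fundamental group of $X$ with the kernel of the map between the Tannaka groups of mixed Tate motives over $X$ and over $k$. We give a short proof. The isomorphism is an orbit map, and it is invertible because the cosimplicial space of paths with one free end is contractible.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The motivic study of the unipotent fundamental group began with P.~Deligne \cite{Del}, who worked with systems of realizations. For $X$ the projective line over a number field $k$ with finitely many rational points removed, and $x\in X(k)$, P.~Deligne and A.~Goncharov \cite{DG} later constructed a group scheme $\pi_1^\mot(X,x)$ in the category $\MT(k)$ of mixed Tate motives. It is obtained from the motive of the cosimplicial loop space of $X$, which had been studied by Z.~Wojtkowiak \cite{Woj} and A.~Beilinson (see \cite[section~3]{DG}).

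The theory of motives over a base, due to D.-C.~Cisinski and F.~D\'eglise \cite{CD}, provides a second candidate. Let $G_X$ and $G_k$ be the Tannaka groups of the categories $\MT(X)$ and $\MT(k)$. The structure morphism $p:X\to\Spec k$ gives an exact sequence
\[
1\to K\to G_X\xrightarrow{p_*}G_k\to 1,
\]
which is split by $x$. Conjugation through the splitting makes $K$ into a group scheme $K_x$ in $\MT(k)$. In response to a question in \cite[4.22]{DG}, H.~Esnault and M.~Levine proved that the two candidates agree (\cite[theorem~6.6.1, corollary~6.6.2]{EL}; see also \cite{LevPi}). The aim of this note is a new proof of their result, in its general form.

\begin{IntroThm}\label{thm:Intro}
Let $X$ be a smooth connected scheme over a perfect field $k$, and let $x\in X(k)$. Assume that the motive of $X$ is mixed Tate and that Beilinson-Soul\'e vanishing holds for $X$. Then there is an isomorphism
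\[
K_x\cong\pi_1^\mot(X,x)
\]
of group schemes in $\MT(k)$, natural in $(X,x)$. The assumptions are satisfied if $k$ is a number field and $X=\P^1_k\setminus S$ with $S\subset\P^1(k)$ finite.
\end{IntroThm}

This is theorem~\ref{thm:Main} together with corollary~\ref{cor:Main}.

The proof in \cite{EL} computes both groups in terms of algebraic cycles. It constructs a strictly commutative cycle algebra over $X$, extends Spitzweck's description of Tate motives as dg modules from $k$ to $X$, and compares three bar constructions by means of relative minimal models and flat connections. We use none of these tools, and we do not need resolution of singularities. Our inputs are the formal properties of motives over a base, Levine's $t$-structure \cite{LevTate}, and Tannaka duality.

The argument runs as follows. Let $P\to X$ be the cosimplicial space of paths with one end at $x$, fibered over $X$ by the other end. It defines a pro-motive $U$ over $X$, whose fiber at $x$ is the motive of the loop space. Therefore the whole group $G_X$ acts on the scheme underlying $\pi_1^\mot(X,x)$, and the orbit of the trivial loop gives a map
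\[
\phi:K=G_X/G_k\to\pi_1^\mot(X,x).
\]
This is a homomorphism, because composing a path with a loop is an operation over $X$. Next, $P$ is contractible over $k$. By adjunction and the five lemma, this says that $U$ pro-represents the functor $N\mapsto\Hom(\Q,x^*N)$ on Tate motives over $X$ (proposition~\ref{prop:Univ}). In terms of representations, the $G_X$-equivariant maps from $\pi_1^\mot(X,x)$ to a representation $V$ correspond to the $G_k$-fixed vectors of $V$. The homogeneous space $G_X/G_k$ has the same property, so $\phi$ is an isomorphism.

Several of these ideas are old. The contraction of $P$ is the usual contraction of a one-sided cobar construction, as in the work of J.~F.~Adams \cite{Adams}. An end point is allowed to vary in \cite{Woj}, and in the proof of Beilinson's theorem \cite[proposition~3.4]{DG}. The resulting variation of Hodge structure is central to the classification of unipotent variations by R.~Hain and S.~Zucker \cite{HZ}, which is the Hodge-theoretic model for theorem~\ref{thm:Intro}. Universal pointed unipotent objects are a standard tool in realizations; see for instance M.~Kim \cite{Kim}. M.~D'Addezio and Esnault \cite{DE} and E.~Jacobsen \cite{Jac} study related exact sequences of Tannaka groups, in settings where one can compare with topological local systems. Derived forms of the motivic groups are constructed by M.~Spitzweck \cite{Spi}, by I.~Iwanari \cite{Iwa}, and by I.~Dan-Cohen and T.~Schlank \cite{DCS}; the last paper also replaces Beilinson's computation by a Koszul duality argument. What we add is the observation that the universal property can be checked directly on complexes of smooth schemes, and that it yields the whole comparison, including the group law and the action of $G_k$.

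\section{Motives over a base}

This section collects the standard facts that we use. The field $k$ is perfect and all motives have rational coefficients. Smooth schemes are separated and of finite type.

\subsection{The triangulated categories}\label{subsec:DM}
For $T\in\Sm/k$, let $\Q\Sm/T$ be the $\Q$-linear additive category generated by the smooth $T$-schemes, with tensor product $\times_T$. Let $\DM(T)$ be the tensor triangulated category of motives over $T$, with unit $\Q_T$ and Tate objects $\Q_T(n)$. It has the following properties \cite[sections~11.1 and 11.2]{CD}.
\begin{enumerate}
\item[(M1)] There is an exact tensor functor $M_T:K^b(\Q\Sm/T)\to\DM(T)$. Each morphism $f:T'\to T$ gives an exact tensor functor $f^*:\DM(T)\to\DM(T')$, compatibly with composition. It preserves Tate objects, and $f^*M_T(C)=M_{T'}(T'\times_TC)$.
\item[(M2)] For the structure morphism $p:T\to\Spec k$, the functor $p^*$ has a left adjoint $p_\sharp$, and $p_\sharp M_T(C)=M_k(C)$. The unit $M_T(C)\to p^*M_k(C)$ is induced by the graph morphisms $Y\to T\times_kY$, for $Y\in\Sm/T$.
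\item[(M3)] $\DM(k)$ contains Voevodsky's category $\DM_{gm}(k)_\Q$ of \cite{Voe} as a full subcategory, and $\Hom(\Q_T,\Q_T(n)[m])$ is the motivic cohomology group $H^m(T,\Q(n))$. For $T$ connected and $n\le0$ this group is zero, except that $H^0(T,\Q(0))=\Q$.
\end{enumerate}
The formulas in (M1) and (M2) express the fact that the derived functors $\otimes$, $f^*$ and $p_\sharp$ are computed termwise on bounded complexes of representable sheaves.

\subsection{Tate motives}\label{subsec:Tate}
Let $\DMT(T)\subset\DM(T)$ be the triangulated subcategory generated by the $\Q_T(n)$, $n\in\Z$. It is a rigid tensor category. We say that \emph{Beilinson-Soul\'e vanishing} holds for $T$ if $H^m(T,\Q(n))=0$ whenever $m\le0<n$.

\begin{theorem}[{\cite[theorem~1.4, proposition~2.1]{LevTate}; cf.\ \cite[1.1]{DG}}]\label{thm:Heart}
Assume that $T$ is connected and that Beilinson-Soul\'e vanishing holds for $T$. Then the iterated extensions of the $\Q_T(n)$ form the heart $\MT(T)$ of a bounded $t$-structure on $\DMT(T)$. Each object $V$ of $\MT(T)$ has a unique finite increasing filtration $W$ such that $\gr^W_nV$ is a sum of copies of $\Q_T(-n)$. The category $\MT(T)$ is Tannakian over $\Q$, with fiber functor $\omega_T(V):=\oplus_n\Hom(\Q_T(-n),\gr^W_nV)$.
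\end{theorem}

We write $\tau_{\le0}$, $\tau_{\ge1}$ and $H^0$ for the truncation and cohomology functors. Let $G_T$ be the affine group scheme of tensor automorphisms of $\omega_T$. By Tannaka duality \cite[theorem~2.11]{DMi}, $\omega_T$ identifies $\MT(T)$ with the category of finite dimensional representations of $G_T$. Ind-objects correspond to arbitrary representations, each of which is the union of its finite dimensional subrepresentations. A \emph{group scheme in $\MT(T)$} is given by a commutative Hopf algebra in ind-$\MT(T)$; equivalently, it is an affine group scheme over $\Q$ on which $G_T$ acts by group automorphisms.

Tensor products, duals, and pull-backs between bases as in theorem~\ref{thm:Heart} all preserve the Tate objects, and hence the hearts. Since the $t$-structures are bounded, it follows that:
\begin{enumerate}
\item[(T1)] $f^*$ is $t$-exact, and $\omega_{T'}\circ f^*=\omega_T$.
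\item[(T2)] $H^0(N^\vee)=H^0(N)^\vee$.
\item[(T3)] $\DMT(T)^{\le a}\otimes\DMT(T)^{\le b}\subset\DMT(T)^{\le a+b}$. Consequently the restriction of $H^0$ to $\DMT(T)^{\le0}$ is a tensor functor.
\end{enumerate}

\subsection{Pro-motives}
All our pro-objects are towers $E=(\cdots\to E_1\to E_0)$. Functors and tensor products are applied levelwise. For an ordinary object $N$ one has $\Hom(E,N)=\varinjlim_n\Hom(E_n,N)$, and a map of pro-objects is an isomorphism if and only if it induces a bijection on $\Hom(-,N)$ for every $N$.

Let $T$ be as in theorem~\ref{thm:Heart}. Call a pro-object $E$ of $\DMT(T)$ \emph{connective} if $\tau_{\le0}E\to E$ is an isomorphism. By (T3), $H^0$ is a tensor functor on connective pro-objects. For $E$ connective and $V\in\MT(T)$, it gives a bijection $\Hom(E,V)\cong\Hom(H^0E,V)$.

\begin{lemma}\label{lem:Conn}
If $\Hom(E,N)=0$ for all $N\in\DMT(T)^{\ge1}$, then $E$ is connective.
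\end{lemma}

\begin{proof}
Given $n$, the hypothesis provides $m\ge n$ such that the map $E_m\to\tau_{\ge1}E_n$ is zero. By adjunction, $\tau_{\ge1}E_m\to\tau_{\ge1}E_n$ is zero as well. Thus $\Hom(\tau_{\ge1}E,N)=0$ for every $N\in\DMT(T)$. Apply $\Hom(-,N)$ to the triangles $\tau_{\le0}E_n\to E_n\to\tau_{\ge1}E_n$ and take the colimit of the long exact sequences. This gives $\Hom(E,N)\cong\Hom(\tau_{\le0}E,N)$.
\end{proof}

\section{The path space}

From now on, $(X,x)$ satisfies the assumptions of theorem~\ref{thm:Intro}: the scheme $X$ is smooth and connected, $M_k(X)$ is in $\DMT(k)$, and Beilinson-Soul\'e vanishing holds for $X$. The vanishing also holds for $k$, since $x$ is a section of $p:X\to\Spec k$. (In \cite{EL} the Tate condition is imposed on the dual of $M_k(X)$ in the rigid category $\DM_{gm}(k)_\Q$. This is the same condition.)

\subsection{The pro-motive of a cosimplicial scheme}\label{subsec:ProMot}
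Let $C=(C^0\to C^1\to\cdots)$ be a complex in $\Q\Sm/T$. Its quotients $C^{\le n}:=(C^0\to\cdots\to C^n)$ form a tower, and we set
\[
M_T(C):=(M_T(C^{\le n}))_{n\ge0}.
\]
Homotopic maps $C\to D$ induce homotopic maps $C^{\le n+1}\to D^{\le n}$, so $M_T$ takes homotopy equivalences to isomorphisms of pro-objects. The quotient maps
\[
(C\otimes D)^{\le2n}\to C^{\le n}\otimes D^{\le n}\to(C\otimes D)^{\le n}
\]
identify $M_T(C\otimes D)$ with $M_T(C)\otimes M_T(D)$.

A cosimplicial smooth $T$-scheme $Y$ with cofaces $\delta_i$ gives the complex with terms $Y^n$ and differential $d=\sum_i(-1)^i\delta_i$. We denote this complex also by $Y$.

\subsection{Paths and loops}
Let $P$ be the cosimplicial scheme with $P^n:=X^{n+1}$, with cofaces
\[
\delta_i(t_0,\ldots,t_n):=
\begin{cases}
(t_0,\ldots,t_i,t_i,\ldots,t_n)&\text{for }0\le i\le n,\\
(t_0,\ldots,t_n,x)&\text{for }i=n+1,
\end{cases}
\]
and with codegeneracies omitting one of $t_1,\ldots,t_n$. All these maps preserve $t_0$, so $t_0$ makes $P$ a cosimplicial smooth $X$-scheme. Its fiber $L$ over $x$ is the cosimplicial loop space, written $\mathcal P_x(X)$ in \cite{EL}; thus $L^n=X^n$. Set
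\[
U:=M_X(P),\qquad A:=M_k(L)=x^*U.
\]
Since $M_X(P^n)=p^*M_k(X)^{\otimes n}$, these are pro-objects of $\DMT(X)$ and $\DMT(k)$, respectively.

We need four maps of complexes. The first three are defined over $X$.
\begin{enumerate}
\item The projection $\epsilon:P\to P^0=X$.
\item The shuffle coproduct $\Delta:P\to P\otimes P$. Its component $P^{i+j}\to P^i\times_XP^j$ sends $(t_0,\ldots,t_{i+j})$ to
\[
\sum_\sigma\sgn(\sigma)\,\big((t_0,t_{\sigma(1)},\ldots,t_{\sigma(i)}),\,(t_0,t_{\sigma(i+1)},\ldots,t_{\sigma(i+j)})\big),
\]
where $\sigma$ runs over the permutations that are increasing on $\{1,\ldots,i\}$ and on $\{i+1,\ldots,i+j\}$. This is the diagonal of the cosimplicial $X$-scheme $P$ followed by the shuffle map of Eilenberg and Mac~Lane \cite[section~5]{EM}, so it commutes with $d$.
\item The concatenation $\mu:P\otimes(X\times_kL)\to P$. It sends the pair $t=(t_0,\ldots,t_i)\in P^i$, $u=(u_1,\ldots,u_j)\in L^j$ to $tu:=(t_0,\ldots,t_i,u_1,\ldots,u_j)$. To see that it commutes with $d$, note that $(\delta_rt)u=\delta_r(tu)$ for $r\le i$ and $t(\delta_ru)=\delta_{i+r}(tu)$ for $r\ge1$. The two remaining terms of $(dt)u+(-1)^it(du)$ are both equal to $(t,x,u)$, and they have opposite signs.
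\item The trivial loop $e:\Spec k=L^0\to L$. It commutes with $d$ because the two cofaces $L^0\to L^1$ agree.
\end{enumerate}
We use the same letters for the induced maps of pro-motives
\begin{equation}\label{eqn:Ops}
\epsilon:U\to\Q_X,\quad \Delta:U\to U\otimes U,\quad \mu:U\otimes p^*A\to U,\quad e:\Q_k\to A.
\end{equation}

\subsection{The universal property}

\begin{lemma}\label{lem:Contract}
The composite $\iota:\Spec k\xrightarrow{e}L\subset P$ is a homotopy equivalence of complexes in $\Q\Sm/k$.
\end{lemma}

\begin{proof}
Put $\rho:=p\circ\epsilon:P\to\Spec k$, so that $\rho\iota=\id$. For $n\ge1$ define the $k$-morphism $h:P^n\to P^{n-1}$ by $h(t_0,\ldots,t_n):=(t_1,\ldots,t_n)$, and let $h=0$ on $P^0$. On $P^n$ with $n\ge1$ we have $h\delta_0=\id$ and $h\delta_i=\delta_{i-1}h$ for $1\le i\le n+1$, so $dh+hd=\id$. On $P^0$ we have $hd=\id-x\circ p$. Hence $dh+hd=\id-\iota\rho$.
\end{proof}

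\begin{proposition}\label{prop:Univ}
For every $N\in\DMT(X)$, the map
\[
\alpha_N:\Hom(U,N)\to\Hom(\Q_k,x^*N),\qquad f\mapsto x^*(f)\circ e,
\]
is bijective.
\end{proposition}

\begin{proof}
The map $\alpha_N$ is natural in $N$. Both sides take distinguished triangles in $N$ to long exact sequences, since filtered colimits are exact. By the five lemma it is enough to treat the generators $N=p^*N'$, with $N'=\Q_k(n)[m]$.

Let $\eta:U\to p^*M_k(P)$ be the unit of adjunction. By (M2), every $f:U\to p^*N'$ has the form $p^*(f')\circ\eta$ for a unique $f':M_k(P)\to N'$. The map $\eta$ is induced by the graph $P\to X\times_kP$, whose fiber over $x$ is the inclusion $L\subset P$. Therefore
\[
\alpha_N(f)=f'\circ x^*(\eta)\circ e=f'\circ M_k(\iota),
\]
and $M_k(\iota)$ is an isomorphism by lemma~\ref{lem:Contract}.
\end{proof}

\begin{corollary}\label{cor:Univ}
The pro-motives $U$ and $A$ are connective. For every $V\in\MT(X)$, the map
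\[
\Hom(H^0U,V)\to\Hom(\Q_k,x^*V),\qquad f\mapsto x^*(f)\circ H^0(e),
\]
is bijective.
\end{corollary}

\begin{proof}
For $N\in\DMT(X)^{\ge1}$ we have $\Hom(U,N)\cong\Hom(\Q_k,x^*N)=0$, because $x^*$ is $t$-exact. So $U$ is connective by lemma~\ref{lem:Conn}, and then so is $A=x^*U$. Under the bijection $\Hom(U,V)\cong\Hom(H^0U,V)$, the map in question is $\alpha_V$.
\end{proof}

\section{Motivic $\pi_1$}

\subsection{The Deligne-Goncharov group}
Consider the ind-object
\[
\chi:=(H^0(A_n^\vee))_n=(H^0(A_n)^\vee)_n
\]
of $\MT(k)$. Restrict the maps \eqref{eqn:Ops} to $x$, apply $H^0$, and take duals. Then $\Delta$ and $\epsilon$ give the shuffle product on $\chi$ and its unit, while $\mu$ and $e$ give the deconcatenation coproduct and its counit. These are the operations of the bar construction, and they make $\chi$ a commutative Hopf algebra. The antipode is determined by them and plays no role below.

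\begin{definition}[{\cite[section~3]{DG}, \cite[definition~6.3.1]{EL}}]
The \emph{motivic fundamental group} is the group scheme $\pi_1^\mot(X,x):=\Spec\chi$ in $\MT(k)$.
\end{definition}

\begin{remark}
In \cite{EL} the same object is presented by another tower of finite complexes, $C(\Delta_n,L)$. In degree $i$ this has one copy of $L^i$ for each sequence $0\le a_0<\cdots<a_i\le n$, the differential has components $(-1)^r\delta_r$ corresponding to the omission of $a_r$, and the transition maps are projections. The passage between the two presentations is standard (see \cite[section~3]{DG}). For completeness we check that the diagonal maps $L^{\le n}\to C(\Delta_n,L)$ form an isomorphism of pro-objects of $K^b(\Q\Sm/k)$.

By the five lemma it is enough to test on shifts of a single scheme $Z$. Let $F$ be the simplicial vector space $\Hom(L,Z)$. We must show that summation
\[
\textstyle\big(\bigoplus_{0\le a_0<\cdots<a_i}F_i\big)_{i\ge0}\longrightarrow(F_i)_{i\ge0}
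\]
is a quasi-isomorphism. This holds for any simplicial vector space $F$. Both sides are exact in $F$ and commute with sums, so by taking a resolution we may assume that $F$ is spanned by a standard simplex $\Delta[m]$. The source is then the chain complex of the simplicial complex whose simplices are the sequences $(a_0,b_0),\ldots,(a_i,b_i)$ in $\N\times\{0,\ldots,m\}$ with $a_0<\cdots<a_i$ and $b_0\le\cdots\le b_i$. Each finite subcomplex lies in a cone with vertex $(a,m)$, $a\gg0$. So both sides have the homology of a point, and the map is bijective on $H_0$. (If new vertices are inserted at the beginning of the simplex instead of the end, reverse both orders.)
\end{remark}

\subsection{The fundamental exact sequence}
The functors $p^*$ and $x^*$ give homomorphisms $p_*:G_X\to G_k$ and $x_*:G_k\to G_X$ with $p_*x_*=\id$. We regard $G_k$ as a subgroup of $G_X$ via $x_*$, so that $x^*$ becomes restriction of representations. Then
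\[
G_X=K\rtimes G_k,\qquad K:=\ker p_*.
\]
By definition, $K_x$ is the group scheme in $\MT(k)$ given by $K$ with the conjugation action of $G_k$.

\begin{theorem}\label{thm:Main}
Let $X$ be a smooth connected $k$-scheme and let $x\in X(k)$. Assume that $M_k(X)$ is in $\DMT(k)$ and that Beilinson-Soul\'e vanishing holds for $X$. Then there is an isomorphism $\phi:K_x\to\pi_1^\mot(X,x)$ of group schemes in $\MT(k)$, natural in $(X,x)$.
\end{theorem}

\begin{proof}
Let $\Pi:=\Spec\omega_k(\chi)$, an affine group scheme over $\Q$ on which $G_k$ acts by group automorphisms. We have to find a $G_k$-equivariant isomorphism of group schemes $K\to\Pi$. In the formulas below, points take values in an arbitrary $\Q$-algebra.

\smallskip\noindent
\emph{Step 1: the action of $G_X$.} Since $A=x^*U$, property (T1) gives
\[
\sO(\Pi)=\varinjlim_n\,\omega_X(H^0U_n)^\vee.
\]
Thus the representation $\sO(\Pi)$ of $G_k$ extends to $G_X$. Its product and unit come from the maps $\Delta$ and $\epsilon$, which are defined over $X$, so they are $G_X$-equivariant. Hence $G_X$ acts on the scheme $\Pi$, extending the action of $G_k$. Write this action as $g*\gamma$.

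The coproduct comes from $\mu:U\otimes p^*A\to U$, which is also defined over $X$. On the factor $p^*A$ the group $G_X$ acts through $p_*$. Therefore
\begin{equation}\label{eqn:Equiv}
g*(\gamma\gamma')=(g*\gamma)\,(p_*(g)*\gamma')\qquad\text{for }g\in G_X,\ \gamma,\gamma'\in\Pi.
\end{equation}

\smallskip\noindent
\emph{Step 2: the homomorphism.} Define $\phi:K\to\Pi$ by $\phi(g):=g*1$. Taking $\gamma=1$ in \eqref{eqn:Equiv} shows that $g*\gamma'=\phi(g)\gamma'$ for $g\in K$. Also, $G_k$ fixes $1\in\Pi$. So for $g,g'\in K$ and $s\in G_k$,
\[
\phi(gg')=g*\phi(g')=\phi(g)\phi(g'),\qquad \phi(sgs^{-1})=s*\phi(g).
\]
Thus $\phi$ is a $G_k$-equivariant homomorphism. The same formulas show that $\phi$ is $G_X$-equivariant, if we let $G_X=K\rtimes G_k$ act on $K$ with $K$ acting by left translation and $G_k$ by conjugation.

\smallskip\noindent
\emph{Step 3: $\phi$ is an isomorphism.} Let $V$ be a finite dimensional representation of $G_X$, viewed also as an affine space. For an affine $G_X$-scheme $Y$, the set of equivariant morphisms $Y\to V$ is
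\[
\Mor_{G_X}(Y,V)=\Hom_{G_X}(V^\vee,\sO(Y)).
\]
Consider the maps
\[
\Mor_{G_X}(\Pi,V)\xrightarrow{\ f\mapsto f\circ\phi\ }\Mor_{G_X}(K,V)\xrightarrow{\ f\mapsto f(1)\ }V^{G_k}.
\]
The second map is bijective: its inverse sends $v$ to the morphism $g\mapsto gv$. The composite is evaluation at $1\in\Pi$. Now
\[
\Mor_{G_X}(\Pi,V)=\varinjlim_n\Hom(H^0U_n,V),\qquad V^{G_k}=\Hom(\Q_k,x^*V),
\]
and the counit of $\sO(\Pi)$ is dual to $H^0(e)$. So the composite is the bijection of corollary~\ref{cor:Univ}. It follows that the first map is bijective.

In other words, $\phi^*:\sO(\Pi)\to\sO(K)$ induces a bijection on $\Hom_{G_X}(V^\vee,-)$ for every $V$. Both representations are unions of their finite dimensional subrepresentations. Taking $V^\vee\subset\ker\phi^*$ shows that $\phi^*$ is injective, and taking $V^\vee\subset\sO(K)$ shows that it is surjective.

\smallskip
It remains to check naturality. A pointed morphism $(X',x')\to(X,x)$ between schemes satisfying our assumptions gives a map $P'\to X'\times_XP$ over $X'$, whose fiber at $x'$ is the map of loop spaces $L'\to L$. So the homomorphism $\Pi'\to\Pi$ is equivariant with respect to $G_{X'}\to G_X$. It preserves $1$, and hence commutes with the orbit maps $\phi$.
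\end{proof}

A representation of $K\rtimes G_k$ is the same as a representation of $G_k$ with a $G_k$-equivariant action of $K$. The theorem therefore also shows that $x^*$ identifies $\MT(X)$ with the category of representations of $\pi_1^\mot(X,x)$ in $\MT(k)$.

\begin{corollary}\label{cor:Main}
Let $X=\P^1_k\setminus S$, where $k$ is a number field and $S\subset\P^1(k)$ is finite. Then $M_k(X)$ is in $\DMT(k)$, Beilinson-Soul\'e vanishing holds for $X$, and for each $a\in X(k)$ the group schemes $K_a$ and $\pi_1^\mot(X,a)$ in $\MT(k)$ are isomorphic.
\end{corollary}

\begin{proof}
If $S$ is empty, then $M_k(X)=\Q_k\oplus\Q_k(1)[2]$. Otherwise $X$ is isomorphic to the complement of $r:=|S|-1$ rational points in $\A^1$. The Gysin triangle \cite[proposition~3.5.4]{Voe}
\[
\Q_k(1)[1]^{\oplus r}\to M_k(X)\to M_k(\A^1)=\Q_k\to\Q_k(1)[2]^{\oplus r}
\]
is split by any rational point of $X$, so $M_k(X)=\Q_k\oplus\Q_k(1)[1]^{\oplus r}$.

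In both cases $M_k(X)$ is in $\DMT(k)$, and $H^m(X,\Q(n))$ is the sum of $H^m(k,\Q(n))$ and copies of $H^{m-i}(k,\Q(n-1))$, with $i=1$ or $2$. By Borel's computation of the rational $K$-theory of $k$, Beilinson-Soul\'e vanishing holds for $k$ (\cite{Borel}, see \cite[1.6]{DG}). Hence all these groups are zero for $m\le0<n$; when $n=1$ we use (M3) and $m-i<0$. Theorem~\ref{thm:Main} now applies.
\end{proof}

\end{document}
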